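\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\BA}{\mathsf{BA}_k}
\newcommand{\avec}[1]{\boldsymbol{#1}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\slp}{\mathsf{sl}}
\newcommand{\tiling}{\mathfrak T}
\newcommand{\sP}{\mathsf{s}}
\newcommand{\pP}{\mathsf{p}}
\newcommand{\cell}[2]{\langle #1,#2\rangle}

\title{Deciding the Existence of Presburger Interpolants\\ and Definitions in B\"uchi Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
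B\"uchi arithmetic defines the sets of integer vectors whose base-$k$ expansions are recognised by finite automata. By a theorem of Muchnik, one can decide whether such a set is definable in Presburger arithmetic. We settle the corresponding interpolation problem: given two formulas of B\"uchi arithmetic, is there a Presburger formula that follows from the first and implies the second? Equivalently, can two given automatic sets be separated by a semilinear set? We prove that, in every base, the problem is decidable for formulas with one free variable and undecidable for formulas with two or more. The same holds for the existence of a Presburger definition modulo a background formula. Undecidability persists when the premise is one fixed formula and the implication is known to be valid. It also persists when interpolants are restricted to Boolean combinations of homogeneous linear inequalities, and when they may use polynomial inequalities with real coefficients. The proofs analyse pairs of points that Presburger formulas cannot tell apart. In the plane, such points have the same slope in the limit, which lets two automata jointly perform a multiplication that neither can perform alone.
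\end{abstract}

\section{Introduction}\label{intro}

B\"uchi arithmetic $\BA$ is the first-order theory of the natural numbers with addition and the function that returns the largest power of $k$ dividing its argument. It is the logic of finite automata reading numbers in base $k$~\cite{Buc60,BHMV94}. Such automata are used in decision procedures for linear integer arithmetic~\cite{WB95}, in model checkers for counter systems~\cite{BFLP08}, and in mechanical proofs about infinite words~\cite{Sha22}. An automaton describes a set through the digits of its elements. A user, or another tool, often needs a description by linear inequalities and congruences instead, that is, a formula of Presburger arithmetic. For instance, interpolation-based verification of bit-level programs aims at arithmetical rather than bitwise interpolants~\cite{Gri11}. This gives rise to three reasoning tasks, in which $\varphi$ and $\psi$ are $\BA$-formulas and $\models$ denotes truth in the natural numbers:
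\begin{description}
\item[\emph{definability}] Given $\psi$, is there a Presburger formula $\chi$ with $\models\psi\leftrightarrow\chi$?

\item[\emph{definition existence}] Given $\varphi$ and $\psi$, is there a Presburger formula $\chi$ that defines $\psi$ \emph{modulo} $\varphi$, meaning that $\models\varphi\to(\psi\leftrightarrow\chi)$?

\item[\emph{interpolant existence}] Given $\varphi$ and $\psi$, is there a Presburger formula $\chi$ with $\models\varphi\to\chi$ and $\models\chi\to\psi$?
\end{description}
The first task is well understood. Honkala~\cite{Hon86} proved it decidable for one free variable and Muchnik~\cite{Muc03} for any number of them, and Leroux~\cite{Ler05} solved it in polynomial time for sets given by deterministic automata. Their algorithms inspect the structure of a single set. They do not apply to the other two tasks, where the truth-value of $\chi$ can be chosen freely at some points.

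\begin{exa}\label{ex:intro}
Let $k=2$ and consider the formulas
\begin{align*}
\varphi(x) &= \text{`$x$ is a power of 4'},\\
\psi_1(x) &= \text{`$x$ is not twice a power of 4'},\\
\psi_2(x) &= \text{`the number of ones in the binary expansion of $x$ is not two'}.
\end{align*}
None of them is equivalent to a Presburger formula, and $\varphi$ implies both $\psi_1$ and $\psi_2$. The first implication has the interpolant $x\equiv 1\pmod 3$. The second has no Presburger interpolant, as Example~\ref{ex:one} will show. \hfill$\dashv$
\end{exa}

We determine exactly when definition and interpolant existence are decidable, in terms of the base and the number of free variables. We have not found these two problems treated, or explicitly posed, in the literature. To our knowledge their decidability was unknown for every number of variables.

Our starting point is taken from the work of Kurucz, Wolter and Zakharyaschev~\cite{KWZ25} on first-order modal logics: the absence of an interpolant is witnessed by a model of $\varphi$ and a model of $\neg\psi$ that the language of interpolants cannot distinguish. Our proofs resemble theirs in two further ways. First, indistinguishability becomes manageable once it is split into components. Second, indistinguishability is a resource for lower bounds, since it can enforce links between structures that the input formulas are unable to state. In~\cite{KWZ25}, the witnesses are bisimilar Kripke models and the components are worlds and domain elements. Here the witnesses are integer points, and the components are their position in real space and their residues.

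We begin with the positive result.

\begin{thm}\label{thm:one}
For every $k\ge2$, the interpolant and definition existence problems are decidable for $\BA$-formulas with one free variable.
\end{thm}

In one variable, large numbers can only be told apart by their residues. Moduli dividing a power of $k$ see just the last digits, and are handled directly by an automaton. For the moduli coprime to $k$, we show that one computable modulus is as good as all of them together.

A second variable changes the answer, and this is our main result.

\begin{thm}\label{thm:two}
For all $k\ge2$ and $d\ge2$, the interpolant and definition existence problems for $\BA$-formulas with $d$ free variables are undecidable. More precisely, they are $\Sigma^0_1$-complete.
\end{thm}

Thus, Muchnik's theorem cannot be relativised to a background formula. The reason is that points $(x_1,x_2)$ and $(y_1,y_2)$ far from the origin are indistinguishable when they have the same residues and almost the same, sufficiently generic, slope. In the limit, we obtain the equation $x_1y_2=x_2y_1$, although neither input formula can multiply. We use this one multiplication to move information between the cells of an infinite grid, whose contents are written among the digits of $x_1$.

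The reduction is insensitive to the exact language of interpolants, and one of its two input sets never changes. Let
\begin{equation}\label{eq:X}
X_k=\bigl\{(x,Q^n)\ \big|\ n\ge0,\ x<Q^n,\ \text{each base-$Q$ digit of $x$ is $0$ or $1$}\bigr\},\qquad Q=k^7 .
\end{equation}
Call a subset of $\N^d$ \emph{conic} if it is defined by a Boolean combination of homogeneous linear inequalities with integer coefficients. Call it \emph{tame} if it is defined by a Boolean combination of congruences $x_i\equiv c\pmod m$ and polynomial inequalities with real coefficients. The Presburger-definable sets lie between these two classes.

\begin{thm}\label{thm:gap}
Let $k\ge 2$, and let $\mathcal C$ be any class of subsets of $\N^2$ that contains all conic sets and only tame ones. It is undecidable whether a given $\BA$-definable set $Y\subseteq\N^2$, disjoint from $X_k$, can be separated from $X_k$ by a member of $\mathcal C$.
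\end{thm}

\paragraph{Related work on separation and definability.}
Interpolant existence has been studied as a decision problem for the guarded and two-variable fragments~\cite{JW21} and for first-order modal logics~\cite{KWZ25}. Wolter and Zakharyaschev~\cite{WZ24} showed it to be undecidable for two-variable logic with two equivalence relations. In their reduction, a bisimulation forces two words to coincide while the formulas check a different relation between them. The variant in which the interpolant has to belong to a weaker language than the input is surveyed in~\cite{KWZ26}, and our problem is of this kind. It is known from other settings that separation can be undecidable where definability is decidable. Examples are regular separation of visibly pushdown languages~\cite{Kop16} and the elimination of counting from some modal logics~\cite{KTWZ25}.

For automatic sets, the closest work is by Barcel\'o, Figueira and Morvan~\cite{BFM23}. They separate automatic relations by finite unions of products of regular languages, and prove undecidability when the number of products is fixed and at least two. That class of separators is incomparable with ours, as it contains the set of pairs of powers of $k$ but not the diagonal. The slopes of an automatic subset of $\N^2$ form an automatic set of rationals in the sense of Rowland and Shallit~\cite{RS15}. Endrullis, Shallit and Smith~\cite{ESS17} proved it undecidable whether such a set contains a power of $k$. Their question asks for a single integer point and uses multiplication by a power of $k$, which is one shift of the digits. Ours depends on limits of slopes and needs infinitely many shifts at once. Using sums of powers to index a grid is a familiar device in the study of extensions of B\"uchi arithmetic; cf.~\cite{Vil92}. Finally, the proof of Theorem~\ref{thm:one} treats digit strings as affine maps, as is done for the Baumslag--Solitar groups in~\cite{CCZ20}. It also uses the folklore observation that, modulo $k^N-1$, multiplication by $k$ rotates the digits.

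\paragraph{Structure.}
Section~\ref{sec:prelims} recalls the facts about B\"uchi and Presburger arithmetic that we rely on. Section~\ref{sec:notions} characterises interpolant existence by indistinguishable points and splits indistinguishability into components. Section~\ref{sec:one} proves Theorem~\ref{thm:one}, and Section~\ref{sec:two} proves Theorems~\ref{thm:two} and~\ref{thm:gap}. Section~\ref{sec:outlook} lists some open questions.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Logics.}
Throughout, $k\ge2$ is a fixed base and $\N=\{0,1,\dots\}$. A \emph{Presburger formula} is a first-order formula over $(\N,+)$. A \emph{$\BA$-formula} is a first-order formula over $(\N,+,V_k)$, where $V_k(x)$ is the largest power of $k$ dividing $x$, and $V_k(0)=1$. A formula $\varphi$ with free variables among $x_1,\dots,x_d$ defines a set $[\![\varphi]\!]\subseteq\N^d$. We call the sets defined by Presburger formulas \emph{Presburger sets}; they are also known as semilinear sets. By quantifier elimination~\cite{Pre29}, they are exactly the sets defined by Boolean combinations of congruences $x_i\equiv c\pmod m$ and inequalities $f(\avec x)>0$, where $f$ is an integer polynomial of degree at most one.

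\paragraph{Automata.}
A vector in $\N^d$ is represented by a word over $\{0,\dots,k-1\}^d$, obtained by writing its components in base $k$ and padding them with zeros to any common length. A set $X\subseteq\N^d$ is \emph{automatic} if the representations of its elements form a regular language. It makes no difference whether the least or the most significant digit is read first, or whether $k$ is replaced by a power $k^\ell$, $\ell\ge1$. The corresponding conversions of automata are effective. The B\"uchi--Bruy\`ere theorem states that a set is automatic iff it is defined by a $\BA$-formula, again with effective translations in both directions. In particular, the truth of $\BA$-sentences is decidable. See~\cite{BHMV94} for proofs.

\paragraph{Tilings.}
A \emph{tiling system} is a triple $\tiling=(T,H,V)$, where $T$ is a finite non-empty set and $H,V\subseteq T\times T$. It \emph{tiles} a set $A\subseteq\Z^2$ if there is a map $\tau\colon A\to T$ such that $(\tau(i-1,j),\tau(i,j))\in H$ and $(\tau(i,j-1),\tau(i,j))\in V$ whenever the positions involved are in $A$. By K\"onig's lemma, $\tiling$ tiles $\Z^2$ iff it tiles arbitrarily large squares. By Berger's theorem~\cite{Ber66}, the set of tiling systems that do not tile $\Z^2$ is $\Sigma^0_1$-complete.

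\section{Main Notions and Characterisations}\label{sec:notions}

\paragraph{Interpolants, definitions and separators.}
We abbreviate the interpolant and (explicit) definition existence problems from the introduction as IEP and EDEP. A set $S$ \emph{separates} $X$ from $Y$ if $X\subseteq S$ and $S\cap Y=\emptyset$. We call $X,Y\subseteq\N^d$ \emph{separable} if some Presburger set separates $X$ from $Y$. The following standard reductions parallel those in~\cite[Section~3]{KWZ25}.

\begin{lem}\label{lem:equiv}
For each $d\ge1$, the IEP and the EDEP with $d$ free variables and the separability problem for automatic subsets of $\N^d$ are recursively enumerable and many-one reducible to one another.
\end{lem}
\begin{proof}
A formula $\chi$ is an interpolant for $\varphi$ and $\psi$ iff $[\![\chi]\!]$ separates $[\![\varphi]\!]$ from $[\![\neg\psi]\!]$. It defines $\psi$ modulo $\varphi$ iff $[\![\chi]\!]$ separates $[\![\varphi\land\psi]\!]$ from $[\![\varphi\land\neg\psi]\!]$. Conversely, disjoint sets $X$ and $Y$ are separable iff a formula for $X$ has a Presburger definition modulo a formula for $X\cup Y$. Disjointness is decidable, and intersecting sets are not separable. Finally, we can enumerate the candidates $\chi$ and check each of them in $\BA$.
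\end{proof}

\begin{rem}
One can also ask for a \emph{uniform} interpolant of $\varphi$, that is, a strongest Presburger consequence of $\varphi$. The complement of every singleton is a Presburger set, so a uniform interpolant must be equivalent to $\varphi$. Its existence is therefore decidable by Muchnik's theorem. Together with Theorem~\ref{thm:two}, this reverses the pattern found in~\cite{KWZ25}, where interpolant existence is decidable and uniform interpolant existence is not.
\end{rem}

\paragraph{Indistinguishable points.}
A \emph{test} is a pair $\Pi=(F,m)$, where $F$ is a finite set of non-zero polynomials in $\R[x_1,\dots,x_d]$ and $m\ge1$. It is \emph{linear} if the members of $F$ have integer coefficients and degree at most one. For $\avec x,\avec y\in\N^d$, we write $\avec x\sim_\Pi\avec y$ if
\begin{itemize}
\item[--] $f(\avec x)$ and $f(\avec y)$ have the same sign (positive, zero or negative) for all $f\in F$, and
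\item[--] $\avec x\equiv\avec y\pmod m$ in every coordinate.
\end{itemize}
Sets $X$ and $Y$ are \emph{$\Pi$-consistent} if $\avec x\sim_\Pi\avec y$ for some $\avec x\in X$ and $\avec y\in Y$. This notion takes the place of the bisimulation consistency of~\cite{KWZ25}.

\begin{thm}\label{thm:crit}
Sets $X,Y\subseteq\N^d$ are not separable iff they are $\Pi$-consistent for every linear test $\Pi$. If they are $\Pi$-consistent for every test $\Pi$, then no tame set separates them.
\end{thm}
\begin{proof}
Every tame set is a union of $\sim_\Pi$-classes for some test $\Pi$, which can be taken linear if the set is Presburger. Such a union cannot separate $\Pi$-consistent sets. Conversely, a linear test $\Pi$ has finitely many $\sim_\Pi$-classes, and each of them is a Presburger set. If $X$ and $Y$ are not $\Pi$-consistent, then the union of the classes meeting $X$ separates $X$ from $Y$.
\end{proof}

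\paragraph{One variable.}
On the line, signs only matter for small numbers.

\begin{lem}\label{lem:crit1}
Disjoint sets $X,Y\subseteq\N$ are not separable iff
\begin{equation}\label{eq:dagger}
\text{for all $m,L\ge1$, there are $x\in X$ and $y\in Y$ with $x,y\ge L$ and $x\equiv y \!\!\pmod m$.}
\end{equation}
\end{lem}
\begin{proof}
If \eqref{eq:dagger} holds, then $X$ and $Y$ are consistent for every test $(F,m)$, since we can take $L$ above all real roots of the polynomials in $F$. If \eqref{eq:dagger} fails for $m$ and $L$, then a separator is formed by the elements of $X$ below $L$ and all $z\ge L$ that are congruent modulo $m$ to some $x\in X$ with $x\ge L$.
\end{proof}

\begin{exa}\label{ex:one}
Take $\varphi$ and $\psi_2$ from Example~\ref{ex:intro}. Given $m=2^cm'$ with odd $m'$, choose $r\ge1$ with $2^r\equiv1\pmod{m'}$. For any odd $i\ge c$, the number $x=2^{i+1}$ satisfies $\varphi$, the number $y=2^i+2^{i+r}$ satisfies $\neg\psi_2$, and $m$ divides $y-x=2^i(2^r-1)$. By Lemma~\ref{lem:crit1}, there is no Presburger interpolant for $\varphi$ and $\psi_2$. \hfill$\dashv$
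\end{exa}

\paragraph{Two variables.}
In the plane, signs are governed by slopes. For $X\subseteq\N\times(\N\setminus\{0\})$, let $\slp(X)=\{x_1/x_2\mid(x_1,x_2)\in X\}$. A real number $\theta$ is a \emph{shared slope} of two such sets $X$ and $Y$ if, for all $m,L\ge1$ and $\varepsilon>0$, there are $\avec x\in X$ and $\avec y\in Y$ with
\[
x_2,y_2\ge L,\qquad |x_1/x_2-\theta|<\varepsilon,\qquad |y_1/y_2-\theta|<\varepsilon,\qquad \avec x\equiv\avec y\pmod m .
\]

\begin{lem}\label{lem:crit2}
Let $X,Y\subseteq\N\times(\N\setminus\{0\})$.

$(i)$ If $\slp(X)$ and $\slp(Y)$ lie in disjoint compact subsets of $\R$, then a conic set separates $X$ from $Y$.

$(ii)$ If $X$ and $Y$ have infinitely many shared slopes, then no tame set separates them.
\end{lem}
\begin{proof}
$(i)$ By compactness, some finite union $U$ of open intervals with rational endpoints contains $\slp(X)$ and misses $\slp(Y)$. The set of all $\avec x$ with $x_2>0$ and $x_1/x_2\in U$ is a conic separator.

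$(ii)$ Consider a test $\Pi=(F,m)$. For $f\in F$, let $f^*$ be the homogeneous part of $f$ of highest degree. Each $f^*(z,1)$ is a non-zero polynomial in $z$, so there is a shared slope $\theta$ with $f^*(\theta,1)\ne0$ for all $f\in F$. When $x_2\to\infty$ and $x_1/x_2\to\theta$, we have $f(\avec x)/x_2^{\deg f}\to f^*(\theta,1)$. Hence, for large $L$ and small $\varepsilon$, the points $\avec x$ and $\avec y$ from the definition of a shared slope satisfy $\avec x\sim_\Pi\avec y$. It remains to apply Theorem~\ref{thm:crit}.
\end{proof}

\section{Deciding the IEP and EDEP with One Variable}\label{sec:one}

We now prove Theorem~\ref{thm:one}. By Lemmas~\ref{lem:equiv} and~\ref{lem:crit1}, it suffices to decide~\eqref{eq:dagger} for automatic $X,Y\subseteq\N$. In this section, automata are deterministic and read the least significant digit first. For a word $w=w_0\dots w_{\ell-1}$ over $\{0,\dots,k-1\}$, let $\val(w)=\sum_i w_ik^i$, so that
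\[
\val(uv)=\val(u)+k^{|u|}\val(v).
\]
We say that $Z\subseteq\N$ is \emph{full} if it contains a multiple of every $m\ge1$ coprime to $k$. Here, $0$ counts as a multiple of every number.

\subsection{Moduli dividing a power of the base}

\begin{lem}\label{lem:base}
Given automatic $X,Y\subseteq\N$, one can compute an automatic set $Z\subseteq\N$ that is full iff \eqref{eq:dagger} holds.
\end{lem}
\begin{proof}
Take an automaton with $n$ states that accepts the representations of $X\times Y$. Call a word \emph{diagonal} if all its letters have the form $(a,a)$. Call a state \emph{deep} if it can be reached from the initial state by a diagonal word of length at least $n$. The deep states can be computed and, by pumping, each of them is reached by arbitrarily long diagonal words. Let $Z$ consist of the numbers $|x'-y'|$ such that $x',y'\ge1$ and some representation of $(x',y')$ is accepted from a deep state. By the B\"uchi--Bruy\`ere theorem, $Z$ is effectively automatic.

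Suppose \eqref{eq:dagger} holds and $m$ is coprime to $k$. Take $x\in X$ and $y\in Y$ with $x,y\ge k^n$ and $x\equiv y\pmod{k^nm}$. Then $x=z+k^nx'$ and $y=z+k^ny'$, where $z<k^n$ and $x',y'\ge1$. The first $n$ letters of a representation of $(x,y)$ form a diagonal word, so they lead to a deep state. Thus, $|x'-y'|\in Z$, and this number is divisible by $m$.

Conversely, suppose $Z$ is full and $m,L\ge1$ are given. Write $m=m_1m_2$, where $m_1$ divides a power of $k$ and $m_2$ is coprime to $k$. There are $x',y'\ge1$ such that $m_2$ divides $x'-y'$ and a representation of $(x',y')$ is accepted from a deep state $q$. Choose a diagonal word leading to $q$ whose length $\ell$ satisfies $m_1\mid k^\ell$ and $k^\ell\ge L$. It represents some pair $(z,z)$. Then $x=z+k^\ell x'\in X$ and $y=z+k^\ell y'\in Y$ are as required by~\eqref{eq:dagger}.
\end{proof}

\subsection{Moduli coprime to the base}

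\begin{lem}\label{lem:modulus}
Given an automatic $Z\subseteq\N$, one can compute a number $m^*\ge1$, coprime to $k$, such that $Z$ is full iff it contains a multiple of $m^*$.
\end{lem}
\begin{proof}
Take an automaton with $n$ states that accepts the words $w$ with $\val(w)\in Z$. A \emph{loop} at a state $q$ is a word leading from $q$ to $q$. We call $q$ \emph{rich} if it has two distinct loops of equal length. A search in the square of the automaton finds the rich states $q$ together with such loops $u_q\ne v_q$. The difference $\val(v_q)-\val(u_q)$ is not zero; let $g_q$ be its largest positive divisor coprime to $k$. We set
\[
p=n!,\qquad G=p+2n+1,\qquad N=(n+1)\,p\,G,\qquad m^*=(k^N-1)\prod_{q\text{ rich}}g_q .
\]
A full set contains a multiple of $m^*$. For the converse, let $w$ be an accepted word with $m^*\mid\val(w)$, and let $m$ be coprime to $k$. We construct an accepted word whose value is divisible by $m$.

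\smallskip
\emph{Case} 1: the run on $w$ visits a rich state $q$. Let $w=w_1w_2$, where $w_1$ leads to $q$. Write $u=u_q$, $v=v_q$ and $\delta=\val(v)-\val(u)$. Every word $z$ gives a permutation $A_z(x)=\val(z)+k^{|z|}x$ of $\Z/m\Z$, and $A_{zz'}=A_z\circ A_{z'}$. Choose $e\ge1$ such that $A_{u^e}$ is the identity, and let $z=vu^{e-1}$. As $A_v(x)=A_u(x)+\delta$, the map $A_z$ is the translation by $\delta$. For every $j\ge0$, the word $w_1z^jw_2$ is accepted and
\[
\val(w_1z^jw_2)\equiv\val(w)+j\,k^{|w_1|}\delta\pmod m .
\]
The number $\gcd(k^{|w_1|}\delta,m)=\gcd(\delta,m)$ is a divisor of $\delta$ coprime to $k$. So it divides $g_q$, and hence $\val(w)$. Therefore, the right-hand side is $0$ modulo $m$ for some $j$.

\smallskip
\emph{Case} 2: the run on $w$ visits no rich state. Suppose a state is not rich and $v$ is a shortest non-empty loop at it, so that $|v|\le n$. Any non-empty loop $z$ at this state satisfies $vz=zv$, as these are loops of equal length. So $z=vz'$, and $z'$ is a loop by determinism. By induction, $z$ is a power of $v$. Now, the run on $w$ is a path without repeated states into which one loop, possibly empty, is inserted at each state. It follows that
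\[
w=u_0v_1^{e_1}u_1\dots v_s^{e_s}u_s,\qquad s\le n,\quad |u_j|<n,\quad 1\le|v_j|\le n,
\]
and that the word remains accepted if $e_1,\dots,e_s$ are replaced by any other natural numbers.

Let $n_j$ be the position at which $u_j$ starts, so that $n_0=0$ and $n_j-n_{j-1}=|u_{j-1}|+e_j|v_j|$. Put $\rho_j=\val(v_j)/(k^{|v_j|}-1)\in[0,1]$ for $1\le j\le s$, and $\rho_0=\rho_{s+1}=0$. The factor $v_j^{e_j}$ contributes $\rho_j(k^{n_j}-k^{n_{j-1}+|u_{j-1}|})$ to $\val(w)$. With $\Delta=k^p-1$, we obtain
\begin{equation}\label{eq:sum}
\Delta\cdot\val(w)=\sum_{j=0}^sc_jk^{n_j},\qquad\text{where }\ c_j=\Delta\bigl(\rho_j+\val(u_j)-\rho_{j+1}k^{|u_j|}\bigr).
\end{equation}
The $c_j$ do not depend on the exponents $e_1,\dots,e_s$. They are integers because each $|v_j|$ divides $p$, and $|c_j|\le\Delta k^{|u_j|}\le k^{p+n}$.

The residues of $n_0,\dots,n_s$ modulo $N$ are at most $n+1$ points on a cycle of length $N$. Some gap between cyclically consecutive points has length at least $N/(n+1)\ge G$. So there are $h\ge0$ and integers $n'_j\equiv n_j+h\pmod N$ with $0\le n_j'\le N-G$. By~\eqref{eq:sum}, the number $\sum_jc_jk^{n'_j}$ is congruent to $k^h\Delta\cdot\val(w)$, and so to $0$, modulo $k^N-1$. Its absolute value is at most
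\[
(n+1)\,k^{p+n}\,k^{N-G}=(n+1)\,k^{N-n-1}\le k^N/2<k^N-1 .
\]
Consequently, $\sum_jc_jk^{n_j'}=0$.

As $k$ is coprime to $\Delta m$, we can choose a multiple $r\ge N+n$ of $p$ with $k^r\equiv1\pmod{\Delta m}$. Put $n''_j=n'_j-n'_0+jr$. Then $n''_0=0$, and $n''_j-n''_{j-1}$ is at least $n$ and congruent to $n_j-n_{j-1}$ modulo $p$. Hence $n''_j-n''_{j-1}=|u_{j-1}|+e''_j|v_j|$ for some $e''_j\in\N$. Let $w''$ be the accepted word with the exponents $e''_j$. Applying~\eqref{eq:sum} to $w''$, we get
\[
k^{n'_0}\Delta\cdot\val(w'')=\sum_{j=0}^sc_jk^{n'_j+jr}\equiv\sum_{j=0}^sc_jk^{n'_j}=0\pmod{\Delta m},
\]
and so $m$ divides $\val(w'')$.
\end{proof}

The statement that $Z$ contains a multiple of the constant $m^*$ is a $\BA$-sentence. Thus, Lemmas~\ref{lem:base} and~\ref{lem:modulus} decide~\eqref{eq:dagger}, and Theorem~\ref{thm:one} is proved.

\section{The IEP and EDEP with Two Variables are Undecidable}\label{sec:two}

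We derive Theorems~\ref{thm:two} and~\ref{thm:gap} from the following reduction, where $X_k$ is the automatic set defined in~\eqref{eq:X}.

\begin{thm}\label{thm:red}
Given a tiling system $\tiling$, one can compute an automatic set $Y_\tiling\subseteq\N^2$, disjoint from $X_k$, with the following properties.

$(i)$ If $\tiling$ does not tile $\Z^2$, then a conic set separates $X_k$ from $Y_\tiling$.

$(ii)$ If $\tiling$ tiles $\Z^2$, then no tame set separates $X_k$ from $Y_\tiling$.
\end{thm}

The idea is as follows. A limit slope of $X_k$ is a real number $a$ with small digits. A limit slope of $Y_\tiling$ is a quotient $b/\lambda$, where the digits of $b$ and $\lambda$ at each position come from a prescribed set of pairs. If the slopes agree and no carries occur, then the digits of $b$ are the convolution of the digits of $a$ and $\lambda$. We force the fractional part of $\lambda$ to have non-zero digits exactly at the positions $1,2,4,8,\dots$. The digit of $b$ at position $t$ then reveals the digit of $a$ at $t$, together with an `echo' of the digits of $a$ at $t-1,t-2,t-4,\dots$. The tile for the grid cell $(i,j)$ is stored at position $2^i+2^j$, and the echo there contains its left and lower neighbours.

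Fix $\tiling=(T,H,V)$. We may assume that every tile has a \emph{twin}, that is, another tile that behaves in the same way with respect to $H$ and $V$. To achieve this, replace $T$ by $T\times\{0,1\}$ and let $H$ and $V$ ignore the second component.

\subsection{Encoding the grid}

Let $W_1$ and $W_2$ be the sets of positive integers with exactly one and exactly two ones in their binary expansion, respectively. For $0\le i<j$, we write $\cell ij=2^i+2^j$. For $t\ge1$, let
\[
P(t)=\{t-2^l\mid l\ge0\}\cap(W_1\cup W_2).
\]

\begin{lem}\label{lem:pred}
We have $|P(t)|\le4$ for all $t\ge1$. Moreover,
\begin{itemize}
\item[\textup{(a)}] if $t=2^j$ with $j\ge1$, then $P(t)\cap W_1=\{2^{j-1}\}$\textup{;}
\item[\textup{(b)}] if $t=\cell ij$, then $P(t)$ consists of $2^i$ and $2^j$, together with $\cell{i-1}j$ if $i\ge1$, and $\cell i{j-1}$ if $j\ge i+2$\textup{;}
\item[\textup{(c)}] if $t\notin W_1\cup W_2$, then $P(t)\cap W_1=\emptyset$.
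\end{itemize}
\end{lem}
\begin{proof}
The sum $2^i+2^l$ equals $2^{i+1}$ if $l=i$, and otherwise has its ones in positions $i$ and $l$. For $i<j$, we have
\[
\cell ij+2^l=
\begin{cases}
\cell i{j+1}&\text{if } l=j,\\
\cell{i+1}j&\text{if } l=i<j-1,\\
2^{j+1}&\text{if } l=i=j-1,
\end{cases}
\]
and for $l\notin\{i,j\}$ this sum has exactly three ones, in positions $i$, $j$ and $l$. Claims (a)--(c) can be read off this list. It also shows that $|P(t)|$ is at most $2$, $4$ and $3$ if $t$ has one, two and three ones, respectively, and that $P(t)=\emptyset$ if $t$ has more.
\end{proof}

We use the alphabet $\Sigma=\{\sP,\pP\}\cup(T\times\Z/3\Z)$ and a \emph{blank} $\flat\notin\Sigma$. The symbols $\sP$ and $\pP$ are called \emph{pulses}. They will mark the powers of two, with $\sP$ reserved for position $1$. The other symbols are \emph{labelled tiles}, whose labels will record the column number modulo $3$.

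Let $\mu$ be a multiset over $\Sigma$ with at most four elements, and let $c\in\Sigma\cup\{\flat\}$. Counting with multiplicity, we say that $\mu$ \emph{permits} $c$ if one of the following holds:
\begin{itemize}
\item[\textbf{(r0)}] $\mu$ contains no pulse, and $c=\flat$;
\item[\textbf{(r1)}] $\mu$ contains exactly one pulse, and $c=\pP$;
\item[\textbf{(r2)}] $\mu$ contains exactly two pulses, $\sP$ occurs in $\mu$, and $c\in T\times\{0\}$;
\item[\textbf{(r3)}] $\mu$ contains exactly two pulses, $\sP$ does not occur in $\mu$, $c=(\tau,\alpha)$, and the labelled tiles in $\mu$ are exactly
\begin{itemize}
\item[--] one symbol $(\tau',\alpha-1)$ with $(\tau',\tau)\in H$, or
\item[--] two symbols $(\tau',\alpha-1)$ and $(\tau'',\alpha)$ with $(\tau',\tau)\in H$ and $(\tau'',\tau)\in V$.
\end{itemize}
\end{itemize}
Given a finite or infinite sequence $c_1,c_2,\dots$ over $\Sigma\cup\{\flat\}$, its \emph{echo} $\mu_t$ at $t$ is the multiset of the non-blank symbols $c_{t-2^l}$, where $l$ ranges over all exponents with $2^l<t$. The echo only depends on $c_1,\dots,c_{t-1}$. We call the sequence a \emph{run} if $c_1=\sP$ and $\mu_t$ permits $c_t$ at each of its positions $t\ge2$.

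\begin{exa}
A run starts with $c_1=\sP$. Its echo at $2$ consists of $\sP$ alone, so $c_2=\pP$. The echo at $3=\cell01$ consists of $\pP$ and $\sP$, so $c_3$ is a tile with label $0$. At $10=\cell13$, the echo consists of $c_9$, $c_8$, $c_6$ and $c_2$. Here $c_8$ and $c_2$ are pulses, while $9=\cell03$ and $6=\cell12$ hold the left and lower neighbours of the cell $(1,3)$. The echo is unordered, but the labels $0$ and $1$ show which neighbour is which. \hfill$\dashv$
\end{exa}

\begin{lem}\label{lem:runs}
$(i)$ In any run, we have $c_t=\pP$ if $t\in W_1\setminus\{1\}$, $c_t\in T\times\{i\bmod3\}$ if $t=\cell ij$, and $c_t=\flat$ if $t\notin W_1\cup W_2$.

$(ii)$ If there is an infinite run, then $\tiling$ tiles $\Z^2$.

$(iii)$ If $\tiling$ tiles $\Z^2$, then there are infinitely many infinite runs.
\end{lem}
\begin{proof}
$(i)$ We argue by induction on $t\ge2$. By the induction hypothesis and since $c_1=\sP$, the echo $\mu_t$ consists of the $c_u$ with $u\in P(t)$, and its pulses come from $P(t)\cap W_1$. In cases (a) and (c) of Lemma~\ref{lem:pred}, only \textbf{(r1)} and \textbf{(r0)} apply, respectively, and they give the claim.

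Let $t=\cell ij$. Then $\mu_t$ has two pulses, and $\sP$ is one of them iff $i=0$. If $i=0$, the claim follows from \textbf{(r2)}. If $i\ge1$, then \textbf{(r3)} applies, with some label $\alpha$. The labelled tiles in $\mu_t$ are $c_{\cell{i-1}j}$, with label $i-1$, and, if $j\ge i+2$, also $c_{\cell i{j-1}}$, with label $i$. So $\alpha-1=i-1$ or $\{\alpha-1,\alpha\}=\{i-1,i\}$ in $\Z/3\Z$. Either way, $\alpha=i$ in $\Z/3\Z$.

$(ii)$ Let $\tau(i,j)$ be the tile in $c_{\cell ij}$. For $i\ge1$, the last argument also identifies the tiles $\tau'$ and $\tau''$ in \textbf{(r3)} as $\tau(i-1,j)$ and $\tau(i,j-1)$. Hence $(\tau(i-1,j),\tau(i,j))\in H$ for $1\le i<j$, and $(\tau(i,j-1),\tau(i,j))\in V$ for $1\le i\le j-2$. Thus, $\tiling$ tiles $\{1,\dots,n\}\times\{n+1,\dots,2n\}$ for every $n$, and so it tiles $\Z^2$.

$(iii)$ Given a tiling $\tau$ of $\Z^2$, put $c_{\cell ij}=(\tau(i,j),i\bmod3)$ and $c_1=\sP$, and fill the other positions as in $(i)$. By Lemma~\ref{lem:pred}, this is a run. Replacing the tile in any one cell by its twin gives a further run.
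\end{proof}

\subsection{Encoding runs by digits}

Recall that $Q=k^7$. Let $\Sigma=\{\sigma_0,\dots,\sigma_{\ell-1}\}$ and $B=Q^\ell$. We code symbols by $[\sigma_i]=Q^i$ and $[\flat]=0$, and let the code $[\mu]$ of a multiset be the sum of the codes of its elements. Denote by $D$ the set of numbers below $B$ whose base-$Q$ digits are all $0$ or $1$. It contains $1$ and all codes of symbols, including $[\flat]$.

If $a\in D$ and $\mu$ has at most four elements, then the $i$th base-$Q$ digit of $a+k[\mu]$ is the $i$th digit of $a$ plus $k$ times the multiplicity of $\sigma_i$ in $\mu$. Indeed, no carries arise, as $1+4k<Q$. Since $k\ge2$, it follows that
\begin{equation}\label{eq:decode}
\text{the number $a+k[\mu]$ is less than $B$ and determines both $a$ and $\mu$.}
\end{equation}
Let $\kappa(c)=k$ if $c$ is a pulse, and $\kappa(c)=0$ otherwise. The set of \emph{admissible} pairs of base-$B$ digits is
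\[
E=\bigl\{\bigl([c]+k[\mu],\ \kappa(c)\bigr)\ \big|\ \mu\text{ permits }c\bigr\}.
\]
By \textbf{(r0)} and \textbf{(r1)}, it contains $(0,0)$ and a pair of the form $(b^\circ,k)$. A finite non-empty or infinite sequence $(b_1,\lambda_1),(b_2,\lambda_2),\dots$ is \emph{admissible} if $(b_1,\lambda_1)=([\sP],k)$ and all later pairs are in $E$. We define
\[
Y_\tiling=\Bigl\{\Bigl(\sum_{t=1}^nb_tB^{n-t},\ \ B^n+\sum_{t=1}^n\lambda_tB^{n-t}\Bigr)\ \Big|\ n\ge1,\ (b_t,\lambda_t)_{1\le t\le n}\text{ is admissible}\Bigr\}.
\]
In base $B$, with the most significant digit first, $Y_\tiling$ is given by the regular expression $(0,1)\,([\sP],k)\,E^*$. As $B$ is a power of $k$, the set is effectively automatic. The second coordinate of each of its points lies strictly between $B^n$ and $2B^n$ for some $n$, so it is not a power of $Q$. Hence $X_k\cap Y_\tiling=\emptyset$.

For an infinite sequence $(a_t)_{t\ge1}$ over $D$ and an infinite admissible sequence $(b_t,\lambda_t)_{t\ge1}$, we put
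\begin{equation}\label{eq:reals}
a=\sum_{t\ge1}a_tB^{-t},\qquad b=\sum_{t\ge1}b_tB^{-t},\qquad\lambda=1+\sum_{t\ge1}\lambda_tB^{-t}.
\end{equation}
Let $K_X$ be the set of all such numbers $a$, and $K_Y$ the set of all such quotients $b/\lambda$. Both are compact, being continuous images of products of finite sets. Finite sequences can be extended by zeros, so
\begin{equation}\label{eq:slopes}
\slp(X_k)\subseteq K_X\qquad\text{and}\qquad\slp(Y_\tiling)\subseteq K_Y .
\end{equation}
Multiplying the series in~\eqref{eq:reals}, we obtain
\begin{equation}\label{eq:cauchy}
\lambda a=\sum_{t\ge1}\gamma_tB^{-t},\qquad\text{where }\ \gamma_t=a_t+\sum_{r=1}^{t-1}\lambda_ra_{t-r}.
\end{equation}
For arbitrary sequences the $\gamma_t$ are unbounded, so they need not be the digits of $\lambda a$. The next lemma shows that the equation $b=\lambda a$ rules this out. The part of the run that has already been recovered is so sparse that later positions cannot produce a carry into the current one.

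\begin{lem}\label{lem:sound}
If $K_X\cap K_Y\ne\emptyset$, then there is an infinite run.
\end{lem}
\begin{proof}
Suppose $b=\lambda a$, for $a$, $b$, $\lambda$ as in~\eqref{eq:reals}. We construct a run $c_1,c_2,\dots$ by induction so that, for all $t$,
\begin{equation}\label{eq:ind}
a_t=[c_t],\qquad\lambda_t=\kappa(c_t),\qquad b_t=\gamma_t .
\end{equation}
Let $t\ge1$, and assume that $c_1,\dots,c_{t-1}$ have been defined and satisfy~\eqref{eq:ind}. By Lemma~\ref{lem:runs}~$(i)$, for all $1\le r<t$,
\begin{equation}\label{eq:sparse}
\lambda_r=k\ \text{ if } r\in W_1,\qquad\lambda_r=0\ \text{ if } r\notin W_1,\qquad a_r=0\ \text{ if } r\notin W_1\cup W_2 .
\end{equation}

We first prove $b_t=\gamma_t$. Let $C=2kB/Q$, and note that $C=2B/k^6\le B/32$. Every element of $D$ is at most $(B-1)/(Q-1)\le 2B/Q$. So each summand in the definition of any $\gamma_u$ is at most $C$, and $b_u\le(1+4k)\cdot2B/Q\le5C$ for all $u$.

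Take $u=t+v$ with $v\ge1$, and consider the summands $\lambda_ra_{u-r}$ of $\gamma_u$. There are $v$ of them with $r\ge t$, and $v$ with $u-r\ge t$. Any other summand has $r<t$ and $u-r<t$. By~\eqref{eq:sparse}, it vanishes unless $r\in W_1$ and $u-r\in P(u)$, which happens for at most four values of $r$ by Lemma~\ref{lem:pred}. Counting also the summand $a_u$, we get $\gamma_{t+v}\le(5+2v)C\le7vC$. Therefore, both tails
\[
\sum_{v\ge1}\gamma_{t+v}B^{-v}\qquad\text{and}\qquad\sum_{v\ge1}b_{t+v}B^{-v}
\]
are non-negative and at most
\[
7C\sum_{v\ge1}vB^{-v}=\frac{7CB}{(B-1)^2}\le\frac{28C}{B}<1 .
\]
We have $b=\lambda a$ and $b_r=\gamma_r$ for $r<t$. So, by~\eqref{eq:cauchy}, the integer $b_t-\gamma_t$ is the difference of the two tails. It is thus $0$.

If $t=1$, then $a_1=\gamma_1=b_1=[\sP]$ and $\lambda_1=k$, and we set $c_1=\sP$. Let $t\ge2$. By~\eqref{eq:sparse}, we have
\[
b_t=\gamma_t=a_t+k\sum_{2^l<t}a_{t-2^l}=a_t+k[\mu_t],
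\]
where the echo $\mu_t$ of $c_1,\dots,c_{t-1}$ has at most four elements by Lemmas~\ref{lem:pred} and~\ref{lem:runs}~$(i)$. On the other hand, $(b_t,\lambda_t)\in E$. So $b_t=[c]+k[\mu]$ and $\lambda_t=\kappa(c)$, for some $\mu$ that permits $c$. By~\eqref{eq:decode}, $a_t=[c]$ and $\mu_t=\mu$. Setting $c_t=c$ extends the run and gives~\eqref{eq:ind}.
\end{proof}

For the converse, we have to match residues as well as slopes. The two can be treated independently, because the slope is fixed by the leading digits and the residues can be corrected by appending further ones.

\begin{lem}\label{lem:compl}
For every infinite run $c_1,c_2,\dots$, the number $\sum_{t\ge1}[c_t]B^{-t}$ is a shared slope of $X_k$ and $Y_\tiling$.
\end{lem}
\begin{proof}
Put $a_t=[c_t]$, $\lambda_t=\kappa(c_t)$ and $b_t=[c_t]+k[\mu_t]$, noting that $\mu_1$ is empty. The sequence $(b_t,\lambda_t)_{t\ge1}$ is admissible. By Lemma~\ref{lem:runs}~$(i)$, the $\lambda_t$ are non-zero exactly at the powers of two, so $b_t=\gamma_t$ for all $t$. Hence $a=b/\lambda$ by~\eqref{eq:cauchy}.

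Let $m,n\ge1$. Truncating the sequences after $n$ terms gives points
\[
\avec x=\Bigl(\sum_{t=1}^na_tB^{n-t},\ B^n\Bigr)\in X_k,\qquad
\avec y=\Bigl(\sum_{t=1}^nb_tB^{n-t},\ B^n+\sum_{t=1}^n\lambda_tB^{n-t}\Bigr)\in Y_\tiling .
\]
Choose $r\ge1$ such that $e=B^r$ satisfies $e^2\equiv e\pmod m$. The map $\avec z\mapsto e\avec z+\avec d$ appends $r-1$ pairs $(0,0)$ and then the pair $\avec d$ to the base-$B$ expansion of $\avec z$. It preserves $X_k$ if $\avec d\in\{(0,0),(1,0)\}$, and it preserves $Y_\tiling$ if $\avec d\in\{(0,0),(b^\circ,k)\}$. Applying it $h$ times with some $\avec d$, and then once with $(0,0)$, yields the point
\[
e^{h+1}\avec z+(e^h+\dots+e)\,\avec d\ \equiv\ e(\avec z+h\avec d)\pmod m .
\]
So, for any $h,h'\ge0$, there are extensions $\avec y'\in Y_\tiling$ of $\avec y$ and $\avec x'\in X_k$ of $\avec x$ such that, modulo $m$,
\[
\avec y'\equiv\bigl(e(y_1+hb^\circ),\ e(y_2+hk)\bigr),\qquad\avec x'\equiv\bigl(e(x_1+h'),\ ex_2\bigr).
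\]
As $k$ divides $e$, we can take $h\equiv(x_2-y_2)\,e/k\pmod m$. Then $ehk\equiv e^2(x_2-y_2)\equiv e(x_2-y_2)$, so the second coordinates are congruent. With $h'\equiv y_1+hb^\circ-x_1\pmod m$, so are the first.

Thus, $\avec x'\equiv\avec y'\pmod m$ and $x'_2,y'_2\ge B^n$. The digit sequences of $\avec x'$ and $\avec y'$ begin with the first $n$ terms of $(a_t)$ and $(b_t,\lambda_t)$, respectively. So their slopes tend to $a$ and $b/\lambda=a$ as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
If $\tiling$ does not tile $\Z^2$, then $K_X\cap K_Y=\emptyset$ by Lemmas~\ref{lem:runs}~$(ii)$ and~\ref{lem:sound}. Claim $(i)$ now follows from~\eqref{eq:slopes} and Lemma~\ref{lem:crit2}~$(i)$.

If $\tiling$ tiles $\Z^2$, then there are infinitely many infinite runs by Lemma~\ref{lem:runs}~$(iii)$. Distinct runs give distinct numbers $\sum_t[c_t]B^{-t}$, because all the digits $[c_t]$ are smaller than $B-1$. By Lemma~\ref{lem:compl}, these numbers are shared slopes, and claim $(ii)$ follows from Lemma~\ref{lem:crit2}~$(ii)$.
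\end{proof}

Conic and tame sets are closed under complement, so the order of the two sets in Theorem~\ref{thm:red} is immaterial. Theorem~\ref{thm:gap} is then immediate from Berger's theorem. In particular, separability of automatic subsets of $\N^2$ is $\Sigma^0_1$-hard. For $d>2$, the sets $X\times\N^{d-2}$ and $Y\times\N^{d-2}$ are separable iff $X$ and $Y$ are: a separator of the former yields one of the latter when the extra variables are set to $0$, and the converse is clear. Lemma~\ref{lem:equiv} completes the proof of Theorem~\ref{thm:two}.

We record two further consequences.

\begin{cor}
$(i)$ For $\BA$-formulas with two free variables that have a Presburger interpolant, the length of a shortest such interpolant is not bounded by any computable function of the length of the input.

$(ii)$ It is undecidable whether, for given automatic $X,Y\subseteq\N\times(\N\setminus\{0\})$, the sets of rationals $\slp(X)$ and $\slp(Y)$ are at a positive distance from each other.
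\end{cor}
\begin{proof}
$(i)$ With a computable bound, we could decide the IEP by checking finitely many candidates in $\BA$.

$(ii)$ If $\tiling$ does not tile $\Z^2$, then $\slp(X_k)$ and $\slp(Y_\tiling)$ lie in the disjoint compact sets $K_X$ and $K_Y$. Otherwise, any shared slope belongs to the closure of both.
\end{proof}

\section{Outlook}\label{sec:outlook}

In B\"uchi arithmetic, Presburger definability is decidable for any number of variables, while the existence of Presburger interpolants and of definitions modulo a formula is decidable for one variable only. The gap arises because indistinguishability supplies a multiplication that the input language lacks. The following questions remain open:
\begin{itemize}
\item[--] What is the complexity of the one-variable problem? The modulus in Lemma~\ref{lem:modulus} is very large, and we have not tried to optimise it.

\item[--] Is the IEP decidable in every dimension for \emph{sparse} automatic sets, which have only polynomially many elements with $n$ digits? The sets $X_k$ and $Y_\tiling$ have exponentially many, although the digit sequences arising from runs are very thin.

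\item[--] Is it decidable whether a $2$-automatic set and a $3$-automatic set can be separated by a Presburger set? Here Presburger arithmetic is exactly the language shared by the two inputs. Our reduction does not apply, as it reads the digits of both sets in one base.

\item[--] What happens if interpolants may use a predicate for the powers of $k$? They can then inspect the leading digits of each coordinate separately, so agreement of slopes and residues is no longer enough for indistinguishability.
\end{itemize}

\end{document}
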